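\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hg}{\widehat{g}}

\begin{document}

\title[Infinitesimal spectral rigidity of the stadium]{A short proof of the
infinitesimal dynamical spectral rigidity of the Bunimovich stadium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C83; Secondary: 58J53}
\keywords{Bunimovich stadium, length spectrum, spectral rigidity, Riemann sums}

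\begin{abstract}
Shi proved that a circular Bunimovich stadium with long flat edges is
infinitesimally dynamically spectrally rigid under symmetric $C^4$ deformations
of its arcs. We give a short, self-contained proof. It needs only $C^2$ arcs,
and it applies whenever the length $a$ of the flat edges is at least $100$.
For every $a>0$, the same estimate shows that the infinitesimal isospectral
deformations span a space of dimension less than $2\cdot 10^4/a^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The lengths of the closed billiard trajectories in a planar domain $\Omega$ form
its \emph{length spectrum} $\cL(\Omega)$. A dynamical version of Kac's problem
\cite{Kac} is to decide how much of the shape of $\Omega$ this set remembers.
One approach is through deformations. Call a family
$\{\Omega_\tau\}_{|\tau|\leqslant1}$ \emph{dynamically isospectral} if
$\cL(\Omega_\tau)$ does not depend on $\tau$, and call the normal velocity of
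$\partial\Omega_\tau$ at $\tau=0$ its \emph{deformation function}. If this
function is zero for all dynamically isospectral families through $\Omega_0$ in
a given class, then $\Omega_0$ is \emph{infinitesimally dynamically spectrally
rigid} in that class.

Shi \cite{Shi} recently established this property for the Bunimovich stadium
with sufficiently long flat edges. The purpose of this article is to give a
simpler proof.

\subsection{Main results}

Let $\Omega_*$ be the stadium bounded by the flat edges
$[-a/2,a/2]\times\{\pm1\}$ and two semicircles of radius one. The class $\cM^r$
consists of the convex domains that have the same flat edges, are symmetric
about the horizontal axis, and are closed off by two $C^r$ arcs of positive
curvature tangent to the flat edges (see Definition~\ref{def:class}).

\begin{theorem}[Infinitesimal rigidity]\label{thm:main}
Let $r\geqslant2$ and $a\geqslant100$. Every dynamically isospectral $C^1$
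family $\{\Omega_\tau\}_{|\tau|\leqslant1}$ in $\cM^r$ with $\Omega_0=\Omega_*$
has deformation function identically zero.
\end{theorem}

\begin{theorem}[Finite-dimensionality]\label{thm:finite}
Let $r\geqslant2$ and $a>0$. The span of the deformation functions of all
dynamically isospectral $C^1$ families in $\cM^r$ with $\Omega_0=\Omega_*$ has
dimension at most $2\bigl(\lceil(100/a)^2\rceil-1\bigr)$.
\end{theorem}

These statements contain the two main theorems of \cite{Shi}, where $r=4$ and
neither the threshold for $a$ nor the bound on the dimension is explicit. We
have not tried to optimize the number $100$. We do not settle whether
Theorem~\ref{thm:main} holds for all $a>0$.

\subsection{Related results}

The general method is due to De Simoi, Kaloshin, and Wei \cite{DKW}, who treated
axially symmetric domains near a circle. They use Sard's theorem to show that
orbits of maximal length keep their length along an isospectral family. This
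gives linear conditions on the deformation function, which they solve by
diagonal dominance in a Fourier basis. For stadia with analytic arcs, rigidity
was proved by Chen, Kaloshin, and Zhang \cite{CKZ}, who showed that the
deformation function is flat at the junctions of the arcs with the edges.

The closest work is \cite{Shi}. From it we take the \emph{hybrid orbits}, which
hit one arc $p$ times and then the other arc $q$ times, the idea of choosing $q$
to be a fixed multiple of $p$, and the comparison with equally spaced collisions
when $a$ is large. Three other ingredients have precedents. Expressing the
length of an orbit through the directions of its sides follows the generating
function of Bialy and Mironov \cite{BM}. Square-summable perturbations of the
Fourier basis were used for billiards by Avila, De Simoi, and Kaloshin
\cite{ADK}. Recovering a periodic function from its averages over equally spaced
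points is classical; see for instance \cite{CC}. No result of these papers is
assumed below.

\subsection{Strategy and organization}

We use only the hybrid orbits with $q=5p$ and their mirror images. Each gives a
linear relation between two Riemann sums, one on each arc. Three observations
shorten the argument.

First, Jensen's inequality shows that these orbits are strict local maxima of
the perimeter. That is enough to obtain the linear relations, so no Hessian or
monodromy matrix has to be computed.

Second, and most importantly, a Riemann sum of the deformation function is a
Lipschitz function of the mesh, uniformly in the number of points
(Lemma~\ref{lem:riemann}). The mesh differs from that of equal spacing by
$O(a^{-1}p^{-3})$, so the sum does too. On a single Fourier mode the error is of
order $p^{-2}$, and in \cite{Shi} three families of orbits are combined to cancel
it. For a function that vanishes at the junctions, the errors of the different
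modes cancel each other. We therefore estimate the whole function at once. This
replaces the Taylor expansions of the collision angles and the entrywise
estimates of an infinite matrix.

Third, letting $p\to\infty$ shows that the deformation function has mean zero on
each arc. A single inequality then covers all the other modes, and no separate
system for the low modes is left over.

The orbits are constructed in Section~\ref{sec:orbits} and the linear relations
are derived in Section~\ref{sec:operator}. Both theorems are proved in
Section~\ref{sec:kernel}. A $C^1$ family in $\cM^r$ is also one in $\cM^2$, so we
take $r=2$ from now on.

\section{Hybrid periodic orbits}\label{sec:orbits}

Put $I=[-\pi/2,\pi/2]$. The left and right semicircles have centers
$O_1=(-a/2,0)$ and $O_2=(a/2,0)$, and are parametrized by
\[
  \gamma_1(s)=O_1+(-\cos s,\sin s),\qquad
  \gamma_2(s)=O_2+(\cos s,\sin s)\qquad(s\in I).
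\]
Their inward unit normals are $N_i=O_i-\gamma_i$. Throughout this section, $p$
is a positive integer with $ap\geqslant7$, and $q=5p$.

\subsection{The collision angles}

Consider the strictly concave function
\[
  G(t)=a\cos t+p\sin\frac{\pi/2-t}{p}+q\sin\frac{\pi/2+t}{q}\qquad(t\in I).
\]
Let $\delta$ be the point where it attains its maximum, and set
\[
  \varphi=\frac{\pi/2-\delta}{p},\qquad \psi=\frac{\pi/2+\delta}{q}.
\]
These three numbers depend on $p$ and $a$.

\begin{lemma}\label{lem:angles}
We have $a\sin\delta=\cos\psi-\cos\varphi$, and
\[
  0<\delta<\frac{2}{ap^2}<\psi<\varphi<\frac\pi2 .
\]
\end{lemma}

\begin{proof}
The derivative
$G'(t)=-a\sin t-\cos\frac{\pi/2-t}{p}+\cos\frac{\pi/2+t}{q}$ is positive at
$t=0$. Put $t_0=2/(ap^2)$, so that $t_0\leqslant 2/(7p)<\pi/(2q)$. Since
$\pi^3<32$,
\[
  G'(t_0)\leqslant-a\sin t_0+1-\cos\frac{\pi}{2p}
  \leqslant-\frac{4}{\pi p^2}+\frac{\pi^2}{8p^2}<0 .
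\]
Hence $0<\delta<t_0<\pi/(2q)<\psi$ and $0<\varphi<\pi/2$. The stated identity is
the equation $G'(\delta)=0$, and it implies $\psi<\varphi$.
\end{proof}

For $k\in\Z$ put
\[
  x_k^*=(2k-p-1)\varphi,\qquad y_k^*=(2k-q-1)\psi .
\]
Both $|p\varphi-\pi/2|$ and $|q\psi-\pi/2|$ equal $\delta$, which is less than
$\psi$ and $\varphi$. Therefore $x_1^*,\dots,x_p^*$ and $y_1^*,\dots,y_q^*$ lie
in the interior of $I$, and all the other $x_k^*$ and $y_k^*$ lie outside $I$.

\subsection{Construction of the orbits}

Suppose the vertices of a closed polygon, consecutive ones being distinct, move
with velocities $V$. Then its perimeter changes at the rate
\begin{equation}\label{eq:variation}
  -\sum_{\text{vertices}}\langle V,\nu^+-\nu^-\rangle ,
\end{equation}
where $\nu^-$ and $\nu^+$ are the unit directions of the incoming and outgoing
sides. The reflection law at a vertex on the boundary of a domain says that
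$\nu^+-\nu^-$ is a nonzero normal vector.

For $z=(x_1,\dots,x_p,y_1,\dots,y_q)\in I^{p+q}$, let $L(z)$ be the perimeter of
the closed polygon with successive vertices
\begin{equation}\label{eq:polygon}
  \gamma_1(x_1),\dots,\gamma_1(x_p),\ \gamma_2(y_q),\dots,\gamma_2(y_1).
\end{equation}
Let $\Gamma^{p,q}$ be the polygon corresponding to
$z^*=(x_1^*,\dots,x_p^*,y_1^*,\dots,y_q^*)$.

\begin{lemma}\label{lem:max}
The function $L$ has a strict local maximum at $z^*$. The jump $\nu^+-\nu^-$
equals $2\sin\varphi\,N_1$ at each left vertex of $\Gamma^{p,q}$, and
$2\sin\psi\,N_2$ at each right vertex.
\end{lemma}

\begin{proof}
Let $e=(\cos\delta,\sin\delta)$ and $e^\perp=(-\sin\delta,\cos\delta)$. From
$x_p^*=\pi/2-\delta-\varphi$ and $y_q^*=\pi/2+\delta-\psi$ we get
\[
  \gamma_1(x_p^*)=O_1-\sin\varphi\,e+\cos\varphi\,e^\perp,\qquad
  \gamma_2(y_q^*)=O_2+\sin\psi\,e+\cos\psi\,e^\perp .
\]
Also $O_2-O_1=a\cos\delta\,e-a\sin\delta\,e^\perp$. By the identity in
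Lemma~\ref{lem:angles}, $\gamma_2(y_q^*)-\gamma_1(x_p^*)$ is a positive multiple
of $e$. So the upper crossing side of $\Gamma^{p,q}$ has inclination $\delta$,
and it meets the two arcs at the angles $\varphi$ and $\psi$. The lower crossing
side is its mirror image. The remaining sides subtend central angles $2\varphi$
or $2\psi$. Thus every side meets the left arc at the angle $\varphi$ and the
right arc at the angle $\psi$, whenever it has an endpoint there.

Now let $z$ be close to $z^*$. Denote the inclinations of the upper and lower
crossing sides, both directed to the right, by $t_+$ and $-t_-$. Then $t_\pm$ are
close to $\delta$. Projecting each of these sides onto its own direction, we find
their lengths to be
\begin{gather*}
  a\cos t_++\sin\Bigl(\frac\pi2-t_+-x_p\Bigr)+\sin\Bigl(\frac\pi2+t_+-y_q\Bigr),\\
  a\cos t_-+\sin\Bigl(\frac\pi2-t_-+x_1\Bigr)+\sin\Bigl(\frac\pi2+t_-+y_1\Bigr).
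\end{gather*}
The other sides have lengths $2\sin\frac{x_{k+1}-x_k}{2}$ and
$2\sin\frac{y_{k+1}-y_k}{2}$, and we count each as two equal sines. Hence, with
$t=(t_++t_-)/2$,
\[
  L(z)=a(\cos t_++\cos t_-)+\sum_{j=1}^{2p}\sin\alpha_j+\sum_{j=1}^{2q}\sin\beta_j .
\]
Here the angles $\alpha_j$, which involve the $x_k$, are close to $\varphi$ and
add up to $\pi-2t$. The angles $\beta_j$, which involve the $y_k$, are close to
$\psi$ and add up to $\pi+2t$. Jensen's inequality gives
\[
  L(z)\leqslant 2G(t)\leqslant 2G(\delta).
\]
By strict concavity, $L(z)=2G(\delta)$ exactly when $t_+=t_-=\delta$, all
$\alpha_j=\varphi$, and all $\beta_j=\psi$. This happens exactly when $z=z^*$.

In particular $z^*$ is a critical point of $L$, so by \eqref{eq:variation} each
jump $\nu^+-\nu^-$ is normal to the boundary. Its size is given by the angles
found in the first paragraph.
\end{proof}

\section{The linearized isospectral operator}\label{sec:operator}

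\subsection{The class $\cM^r$ and the deformation function}

The following is the setting of \cite{Shi}.

\begin{definition}\label{def:class}
A convex domain belongs to $\cM^r$ if it is symmetric about the horizontal axis
and its boundary consists of the two flat edges of $\Omega_*$ together with a
left and a right $C^r$ arc of positive curvature, each tangent to the flat edges
at its endpoints. These four endpoints $(\pm a/2,\pm1)$ are the
\emph{junctions}.

Given a family $\{\Omega_\tau\}_{|\tau|\leqslant1}$ in $\cM^r$, parametrize its
arcs from bottom to top at constant speed by $\gamma_{i,\tau}\colon I\to\R^2$.
The family is $C^1$ if each $\tau\mapsto\gamma_{i,\tau}$ is a $C^1$ map into
$C^r(I,\R^2)$. If $\Omega_0=\Omega_*$, its \emph{deformation function} is the
pair $\bn=(\bn_1,\bn_2)$, where
\[
  \bn_i=\langle V_i,N_i\rangle,\qquad
  V_i=\partial_\tau\gamma_{i,\tau}\big|_{\tau=0}.
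\]
\end{definition}

Let
\[
  X=\bigl\{f\in C^2(I): f\text{ is even and }f(\pm\pi/2)=f'(\pm\pi/2)=0\bigr\}.
\]
Then $\bn_1,\bn_2\in X$. Indeed, $V_i$ is $C^2$ and $N_i$ is smooth. Reflection
in the horizontal axis takes $\gamma_{i,\tau}(s)$ to $\gamma_{i,\tau}(-s)$, so
$\bn_i$ is even. At $s=\pm\pi/2$ we have $V_i=0$, since the junctions do not
move, and $V_i'$ is horizontal, since the tangents there stay horizontal. As
$N_i$ is vertical at these points, both $\bn_i$ and $\bn_i'$ vanish there.

\subsection{The linear functionals}

For $p\in\N$ with $ap\geqslant7$, and with the notation of
Section~\ref{sec:orbits}, define
\[
  \ell_p(f,g)=\sin\varphi\sum_{k=1}^{p}f(x_k^*)+\sin\psi\sum_{k=1}^{q}g(y_k^*).
\]
Our version of the \emph{linearized isospectral operator} is the linear map on
$X\times X$ given by
\[
  \cJ(f,g)=\bigl(\ell_p(f,g),\,\ell_p(g,f)\bigr)_{p\geqslant 7/a}.
\]
The next lemma is the Sard argument of \cite{DKW}, as adapted to the stadium in
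\cite{Shi}.

\begin{lemma}\label{lem:null}
The set $\cL(\Omega_*)$ is Lebesgue null.
\end{lemma}

\begin{proof}
Divide $\partial\Omega_*$ into eight pieces: the four junctions and the four open
smooth curves between them. Prescribe a finite sequence of pieces. The perimeter
of a closed polygon with vertices on these pieces, consecutive vertices being
distinct, is a $C^\infty$ function on an open subset of some $\R^d$, where
$d\geqslant0$. Closed trajectories are critical points of this function by
\eqref{eq:variation}. Sard's theorem says that the critical values of such a
function form a null set, and there are only countably many sequences of pieces.
\end{proof}

\begin{lemma}\label{lem:kernel}
The deformation function of a dynamically isospectral $C^1$ family in $\cM^2$
with $\Omega_0=\Omega_*$ lies in $\ker\cJ$.
\end{lemma}

\begin{proof}
Fix $p$ with $ap\geqslant7$. Let $L_\tau(z)$ be the perimeter of the polygon
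\eqref{eq:polygon} with $\gamma_{i,\tau}$ in place of $\gamma_i$. By
Lemma~\ref{lem:max}, there is a closed ball $B$ about $z^*$, inside the interior
of $I^{p+q}$, on which $z^*$ is the only maximum point of $L_0=L$. We take $B$ so
small that, for $z\in B$ and small $|\tau|$, consecutive vertices are distinct and
all the jumps $\nu^+-\nu^-$ are nonzero.

The function $\Lambda(\tau)=\max_B L_\tau$ is continuous. For small $|\tau|$ this
maximum is attained in the interior of $B$, because
$\max_{\partial B}L_0<L_0(z^*)$. By \eqref{eq:variation}, a maximizing polygon
obeys the reflection law. Its open sides lie in the interior of $\Omega_\tau$,
since $\Omega_\tau$ is convex and the vertices are interior points of strictly
convex arcs. So it is a closed billiard trajectory, and
$\Lambda(\tau)\in\cL(\Omega_\tau)=\cL(\Omega_*)$. A null set contains no
interval, so Lemma~\ref{lem:null} shows that $\Lambda$ is constant near $0$.

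Consequently $L_\tau(z^*)\leqslant\Lambda(\tau)=L_0(z^*)$ for small $|\tau|$ of
either sign. By \eqref{eq:variation} and Lemma~\ref{lem:max},
\[
  0=\partial_\tau L_\tau(z^*)\big|_{\tau=0}=-2\,\ell_p(\bn_1,\bn_2).
\]
Reflecting the whole family in the vertical axis exchanges $\bn_1$ and $\bn_2$,
and so $\ell_p(\bn_2,\bn_1)=0$ as well.
\end{proof}

\section{Triviality of the kernel}\label{sec:kernel}

\subsection{Riemann sums}

For $f\in X$ write
\[
  f(s)=\sum_{j\geqslant0}\hf_j\cos 2js\quad(s\in I),\qquad
  \|f\|^2=\sum_{j\geqslant1}j^4\hf_j^{\,2}.
\]
Both $f$ and $f'$ take equal values at the two ends of $I$, so Parseval's
identity gives
\begin{equation}\label{eq:parseval}
  \int_I (f'')^2=8\pi\|f\|^2,\qquad \int_I (f')^2\leqslant2\pi\|f\|^2 .
\end{equation}
In particular $\|f\|$ is finite and the Fourier series converges absolutely. We
extend $f$ by zero to $\R$. The extension is $C^1$ and has a Lipschitz
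derivative. For $p\in\N$ and $\theta>0$, define the Riemann sum
\[
  R_p(f,\theta)=\frac{2\theta}{\pi}\sum_{k\in\Z}f\bigl((2k-p-1)\theta\bigr).
\]

\begin{lemma}\label{lem:riemann}
For all $f\in X$, $p\in\N$, and $\theta>0$,
\[
  \Bigl|R_p(f,\theta)-\hf_0-\sum_{l\geqslant1}(-1)^{l(p+1)}\hf_{lp}\Bigr|
  \leqslant 6\,\Bigl|\theta-\frac{\pi}{2p}\Bigr|\,\|f\| .
\]
\end{lemma}

\begin{proof}
Put $s_k=(2k-p-1)\theta$. When $\theta=\pi/(2p)$, the sum $R_p(f,\theta)$ is the
average of $f$ over $s_1,\dots,s_p$. The average of $\cos2js$ over these points
is $(-1)^{l(p+1)}$ if $j=lp$, and is zero if $p\nmid j$. So the left side
vanishes for this $\theta$, and it suffices to prove that
$|\partial_\theta R_p(f,\theta)|\leqslant6\|f\|$ for all $\theta>0$.

The function $F(s)=(sf(s))'$ is Lipschitz on $\R$, has compact support, and has
integral zero. Differentiating the locally finite sum gives
\[
  \partial_\theta R_p(f,\theta)=\frac2\pi\sum_{k\in\Z}F(s_k).
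\]
The intervals $J_k=[s_k-\theta,s_k+\theta]$ tile $\R$. Estimating $F(s_k)-F(s)$
separately on the two halves of $J_k$, we get
\[
  \Bigl|F(s_k)-\frac1{2\theta}\int_{J_k}F\Bigr|\leqslant\frac12\int_{J_k}|F'| .
\]
Sum over $k$ and use $\int F=0$. By the Cauchy--Schwarz inequality and
\eqref{eq:parseval},
\[
  |\partial_\theta R_p(f,\theta)|\leqslant\frac1\pi\int_I|2f'+sf''|\,ds
  \leqslant\Bigl(2\sqrt2+\pi\sqrt{2/3}\Bigr)\|f\|\leqslant6\|f\| .
  \qedhere
\]
\end{proof}

\subsection{The kernel of $\cJ$}

\begin{theorem}\label{thm:kernel}
Let $a>0$ and $P\in\N$ satisfy $a\sqrt P\geqslant100$. If $(f,g)\in\ker\cJ$ and
$\hf_j=\hg_j=0$ for $1\leqslant j<P$, then $f=g=0$.
\end{theorem}

\begin{proof}
The hypotheses are symmetric in $f$ and $g$, so assume $\|g\|\leqslant\|f\|$.
Let $p\geqslant P$; then $ap\geqslant7$. Since $f(x_k^*)=0$ unless
$1\leqslant k\leqslant p$, and $g(y_k^*)=0$ unless $1\leqslant k\leqslant 5p$,
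the equation $\ell_p(f,g)=0$ reads
\[
  R_p(f,\varphi)+\rho_p\,R_{5p}(g,\psi)=0,\qquad
  \rho_p=\frac{(\sin\psi)/\psi}{(\sin\varphi)/\varphi}.
\]
By Lemma~\ref{lem:angles}, we have $0<\rho_p\leqslant\pi/2$ and
\begin{equation}\label{eq:mesh}
  \Bigl|\varphi-\frac\pi{2p}\Bigr|\leqslant\frac{2}{ap^3},\qquad
  \Bigl|\psi-\frac\pi{10p}\Bigr|\leqslant\frac{2}{5ap^3}.
\end{equation}
Apply Lemma~\ref{lem:riemann} to both Riemann sums. As $12(1+\pi/10)<16$, we
obtain
\begin{equation}\label{eq:key}
  \bigl|\hf_0+\rho_p\hg_0+(-1)^{p+1}\hf_p\bigr|\leqslant
  E_p:=\sum_{l\geqslant2}|\hf_{lp}|+\frac\pi2\sum_{l\geqslant1}|\hg_{5lp}|
  +\frac{16}{ap^3}\|f\| .
\end{equation}
For each $l\in\N$ we have
$\sum_{p\geqslant1}p^4\hf_{lp}^{\,2}\leqslant l^{-4}\|f\|^2$, and likewise for
$g$. Also $\sum_{p\geqslant P}p^{-2}\leqslant2/P$. The triangle inequality in
$\ell^2$ therefore gives
\begin{equation}\label{eq:contraction}
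\begin{split}
  \Bigl(\sum_{p\geqslant P}p^4E_p^2\Bigr)^{1/2}
  &\leqslant\Bigl(\frac{\pi^2}{6}-1+\frac{\pi}{50}\cdot\frac{\pi^2}{6}
    +\frac{16\sqrt2}{a\sqrt P}\Bigr)\|f\|\\
  &\leqslant(0.65+0.11+0.23)\,\|f\|=0.99\,\|f\| .
\end{split}
\end{equation}

We first show that the means vanish. The sequences $p^2E_p$ and $p^2\hf_p$ are
square-summable, so they tend to zero. Hence \eqref{eq:key} gives
$\hf_0+\rho_p\hg_0=o(p^{-2})$ as $p\to\infty$. On the other hand, by
\eqref{eq:mesh},
\[
  \rho_p=1+\frac{\varphi^2-\psi^2}{6}+O(p^{-4})
  =1+\frac{\pi^2}{25p^2}+O(p^{-4}).
\]
The constant term forces $\hf_0+\hg_0=0$, and then the term of order $p^{-2}$
forces $\hg_0=0$. So $\hf_0=\hg_0=0$.

Now \eqref{eq:key} says that $|\hf_p|\leqslant E_p$ for all $p\geqslant P$. Since
$\hf_j=0$ for $j<P$, \eqref{eq:contraction} yields $\|f\|\leqslant0.99\,\|f\|$.
Thus $\|f\|=\|g\|=0$, and all the Fourier coefficients of $f$ and $g$ are zero.
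\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
Take $P=\lceil(100/a)^2\rceil$. By Theorem~\ref{thm:kernel}, the linear map
$(f,g)\mapsto(\hf_j,\hg_j)_{1\leqslant j<P}$ is injective on $\ker\cJ$, so
$\dim\ker\cJ\leqslant2(P-1)$. By Lemma~\ref{lem:kernel}, the deformation
functions of all dynamically isospectral families lie in this kernel. This proves
Theorem~\ref{thm:finite}. If $a\geqslant100$, then $P=1$ and the kernel is
trivial, which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The condition $f'(\pm\pi/2)=0$ cannot be removed from the definition of $X$. The
pair $(\cos s,-\cos s)$, which comes from translating the stadium horizontally,
vanishes at the junctions and satisfies
$\ell_p(\cos,-\cos)=\sin p\varphi-\sin q\psi=0$ for every $p\geqslant7/a$.
\end{remark}

\end{document}
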